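\documentclass[10pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\n}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Rigidity of elliptic Weingarten hypersurfaces]{A two-point maximum principle and \\ rigidity of elliptic Weingarten hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed embedded star-shaped hypersurface satisfying an arbitrary elliptic relation between its principal curvatures is a slice, in a class of warped products containing the Schwarzschild, (anti-)de Sitter-Schwarzschild and Reissner-Nordstr\"om manifolds. The relation may depend monotonically on the radius and on the support function. It need not be concave, homogeneous or continuous, and the fiber needs only a lower sectional curvature bound. In these spaces, the result extends the theorems of Brendle-Eichmair and Kwong-Lee-Pyo on star-shaped hypersurfaces from combinations of higher order mean curvatures to all elliptic equations. The proof replaces Alexandrov reflection by a two-point function.
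\end{abstract}

\maketitle

\section{Motivation and Main Results}

The reflection method of A. D. Alexandrov \cite{Ale} shows that a closed hypersurface embedded in $\mathbb R^n$ is round as soon as its principal curvatures satisfy an elliptic equation. The form of the equation plays no role; see also N. Korevaar \cite{Kor}. A general warped product has too few isometries for this argument, and rigidity theorems there have mostly come from integral formulas.

In 1999, S. Montiel \cite{Mon} studied star-shaped hypersurfaces of constant mean curvature in warped products. In 2013, S. Brendle \cite{Bre} replaced star-shapedness by embeddedness in a class containing the Schwarzschild manifold, using a Heintze-Karcher type inequality. See \cite{BFP, BX} for recent developments of his method. For the higher order mean curvatures $H_k$, S. Brendle and M. Eichmair \cite{BE} treated convex star-shaped hypersurfaces. Extensions were given by H. Li, Y. Wei and C. Xiong \cite{LWX}, and by J. Wu and C. Xia \cite{WX}.

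In 2016, K.-K. Kwong, H. Lee and J. Pyo \cite[Theorems 1 and 2]{KLP} proved rigidity for star-shaped hypersurfaces with $H_k>0$ which satisfy one of the equations
\begin{equation}\label{eq:KLP}
\sum_{j=1}^{k}\big(b_j(r)H_j+c_j(r)H_1H_{j-1}\big)=\eta(r),
\qquad
\sum_{i=1}^{l-1}a_i(r)H_i=\sum_{j=l}^{k}b_j(r)H_j .
\end{equation}
Here the coefficients are non-negative, both sides are positive, $b_j,c_j$ are non-decreasing, and $a_i,\eta$ are non-increasing. Later, S. Gao and H. Ma \cite{GM} weakened the hypotheses for the equation $H_k=\eta(r)$, and J. Roth and A. Upadhyay \cite{RU} considered $H_k=aH_1+b$. These proofs rest on formulas of Minkowski type, which tie them to particular combinations of the $H_j$.

In this paper, we remove the restriction on the form of the equation. Our ambient space is $M^{n\ge3}=\big(N^{n-1}\times(0,\bar r),\ \bar g=dr^2+h(r)^2g_N\big)$, where $N$ is closed and connected, with sectional curvature \emph{at least} $K$. We use two of Brendle's conditions, with their usual labels, and one further condition:
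\begin{itemize}
\item[\textbf{(H2)}] $h'>0$ on $(0,\bar r)$.
\item[\textbf{(H4)}] $\frac{h''}{h}+\frac{K-h'^2}{h^2}>0$ on $(0,\bar r)$.
\item[\textbf{(H5)}] If $r_1<r_2<r_3$, $\int_{r_1}^{r_2}\frac{dr}{h}=\int_{r_2}^{r_3}\frac{dr}{h}$ and $100\,h'(r_2)^2<K$, then $h'(r_1)\le 2h'(r_2)$.
\end{itemize}
Condition (H5) concerns only the nearly minimal slices. It follows from (H2) if $K\le0$, if $h''\ge0$, or if $hh''$ is non-increasing. The Schwarzschild, (anti-)de Sitter-Schwarzschild and Reissner-Nordstr\"om manifolds satisfy all three conditions (Lemma \ref{lem:H5}).

Let $\lambda_1\le\dots\le\lambda_{n-1}$ be the principal curvatures of a hypersurface with unit normal $\nu$. Put $X=h\,\partial_r$ and $\Theta=\langle\partial_r,\nu\rangle$. We call a function $F$, defined on any subset of $\mathbb R^{n+1}$, \emph{monotone elliptic} if
\[
F(r,\Theta,\lambda)>F(r',\Theta',\lambda')\quad\text{whenever } r>r',\ \Theta\ge\Theta'\text{ and }\lambda_i>\lambda_i'\text{ for all }i.
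\]

\begin{theorem}\label{thm:1}
Assume (H2), (H4) and (H5). Let $\Sigma$ be a closed hypersurface in $M^{n\ge3}$, either embedded with $\langle X,\nu\rangle\ge0$ or immersed with $\langle X,\nu\rangle>0$. If
\[
F(r,\Theta,\lambda_1,\dots,\lambda_{n-1})=0\quad\text{on }\Sigma
\]
for some monotone elliptic $F$, then $\Sigma$ is a slice $N\times\{r_0\}$.
\end{theorem}

For a non-increasing $\eta$, examples include $\sum_i\arctan\lambda_i=\eta(r)$, $\sum_i\lambda_i^3=\eta(r)$, and the degenerate equation $\lambda_i=\eta(r)$ for a single index $i$. To our knowledge, Theorem \ref{thm:1} is new already in the Schwarzschild manifold for equations $F(\lambda)=0$.

Compared with \cite[Theorem 1(2)]{KLP}, we need neither the horizon condition (H1), nor the condition (H3) that the scalar curvature be non-increasing, nor constant curvature of $N$. The price is (H5), which is not assumed in \cite{KLP}. We do not know whether it is necessary, but it can be omitted if $\Theta\ge1/\sqrt2$ (Remark \ref{rmk:slope}). The theorem fails if the inequality in (H4) is reversed at one radius, or if the monotonicity in $r$ is dropped (Remark \ref{rmk:H4}). Star-shapedness is not needed for the mean curvature equations in \cite{Bre} and \cite[Theorem 1(1)]{KLP}. In our generality it is needed, even in the Schwarzschild manifold (Remark \ref{rmk:star}).

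We deduce Theorem \ref{thm:1} from a statement which involves no equation.

\begin{theorem}\label{thm:2}
Assume (H2), (H4) and (H5). Let $\Sigma$ be a closed hypersurface in $M^{n\ge3}$, either embedded with $\langle X,\nu\rangle\ge0$ or immersed with $\langle X,\nu\rangle>0$. If $\Sigma$ is not a slice, then there are $p,q\in\Sigma$ with
\begin{equation}\label{eq:pair}
r(p)>r(q),\qquad \Theta(p)\ge\Theta(q),\qquad \lambda_i(p)>\lambda_i(q)\quad(1\le i\le n-1).
\end{equation}
\end{theorem}

We next record the consequences for higher order mean curvatures and for self-expanding solitons.

\begin{theorem}\label{thm:3}
Assume (H2), (H4) and (H5). A closed hypersurface $\Sigma$ in $M^{n\ge3}$ is a slice in each of the following cases.
\begin{enumerate}
\item $\Sigma$ is embedded with $\langle X,\nu\rangle\ge0$ or immersed with $\langle X,\nu\rangle>0$, it has $H_k>0$, and
\[
G\Big(r,\langle X,\nu\rangle,H_1,\frac{H_2}{H_1},\dots,\frac{H_k}{H_{k-1}}\Big)=0 .
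\]
Here $G$ is non-decreasing in each variable, and increases strictly when its last $k$ variables all increase.
\item $\Sigma$ is immersed and $\Phi(\lambda)^{-1}=\langle X,\nu\rangle$, where $\Phi$ is positive and increases strictly when all the $\lambda_i$ increase.
\end{enumerate}
\end{theorem}

The first case includes both equations in \eqref{eq:KLP}, as well as the equation of \cite{RU}. The second concerns the self-expanders of the flow with speed $1/\Phi$. Earlier uniqueness theorems for these, under structural assumptions on the speed, are in \cite{KLP, GM, Gao, Fong}.

The proof starts from Alexandrov's method. In $\mathbb R^n$, the quotient $\frac{|p|^2-|q|^2}{2|p-q|}$ is the distance from the origin to the hyperplane which reflects $p$ to $q$. Maximizing it over $p$ inside and $q$ outside $\Sigma$ amounts to moving planes in from all directions at once. We form a similar quotient for each model metric which osculates $\bar g$ along a slice, and we maximize over the slice as well. For the use of two-point functions we are indebted to the work of B. Andrews \cite{And}, B. Andrews and J. Clutterbuck \cite{AC}, and S. Brendle \cite{Law}.

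\section{Preliminaries}

All hypersurfaces are smooth, closed, connected and two-sided. The shape operator is $W=\overline\nabla\nu$, so that a slice with $\nu=\partial_r$ has principal curvatures $h'/h$. We write $H_k$ for the $k$-th elementary symmetric function of the $\lambda_i$ divided by $\binom{n-1}{k}$, with $H_0=1$. We say that $\Sigma$ is star-shaped if $\langle X,\nu\rangle\ge0$.

\begin{lemma}\label{lem:H5}
Assume (H2). If $K\le0$, or $h''\ge0$, or $hh''$ is non-increasing, then (H5) holds. The Schwarzschild, (anti-)de Sitter-Schwarzschild and Reissner-Nordstr\"om manifolds satisfy (H2), (H4) and (H5).
\end{lemma}

\begin{proof}
The first two cases are clear. If $ds=dr/h$, then $\frac{d}{ds}h'=hh''$. So in the third case $h'$ is concave in $s$, and $h'(r_1)<h'(r_1)+h'(r_3)\le2h'(r_2)$.

For (H2) and (H4) in the examples, see \cite[Section 5]{Bre}. If $h'^2=1-\mathfrak m h^{2-n}-\mathfrak c h^2$ with $\mathfrak m>0$, then $hh''=\frac{n-2}{2}\mathfrak m h^{2-n}-\mathfrak c h^2$. This is positive for $\mathfrak c\le0$ and decreasing for $\mathfrak c>0$. If $h'^2=1-\mathfrak m h^{2-n}+\mathfrak q^2h^{4-2n}$ with $\mathfrak m>2\mathfrak q>0$, then $hh''=(n-2)h^{2-n}(\frac{\mathfrak m}{2}-\mathfrak q^2h^{2-n})$, which is positive outside the outer horizon.
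\end{proof}

The main case is $K>0$. Replacing $(g_N,h)$ by $(Kg_N,h/\sqrt K)$, we may then take $K=1$. \emph{We assume $K=1$, (H2) and (H4) until the end of the proof of Proposition \ref{prop:off}.}

\begin{definition}[\textbf{Cone metric and conformal factor}]
Let $R>0$ solve $dR/R=dr/h$, and let $\rho=R^2/2$. We regard $M$ as a subset of the cone $C=N\times(0,\infty)$ with metric $g_0=dR^2+R^2g_N$. Then
\[
\bar g=U(\rho)^{-2}g_0,\qquad\text{where } U=R/h .
\]
We denote the tangent line of $U$ at $t$ by $T_t(\rho)=U(t)+U'(t)(\rho-t)$.
\end{definition}

From now on, the dot product, norms, covariant derivatives and the distance $d$ refer to $g_0$. The field $X=R\,\partial_R$ is the gradient of $\rho$, and its covariant derivative is the identity. Thus $X$ lies in the kernel of the curvature tensor of $C$. Since $K=1$, the cone has non-negative sectional curvature.

If $\operatorname{diam}N<\pi$, any two points of $C$ are joined by a minimizing geodesic, which is a segment in the flat sector over a minimizing geodesic of $N$. Otherwise $N$ is the unit sphere, by the Bonnet-Myers theorem and Toponogov's maximal diameter theorem. In that case we add the vertex, so that $C=\mathbb R^n$.

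On a hypersurface, let $\n$ be the $g_0$-unit normal in the direction of $\nu$, and let $A$ be the corresponding shape operator. Put
\[
z=X\cdot\n=R\,\Theta,\qquad \xi=X-z\n .
\]

\begin{lemma}\label{lem:basic}
The following assertions hold.
\begin{enumerate}
\item $2\rho U'=(1-h')U<U$ and $U''<0$. In particular, $T_t\ge U>0$.
\item $W=UA-U'z\,\mathrm{Id}$.
\item On $\Sigma$ we have $\nabla\rho=\xi$, $\nabla^2\rho=\mathrm{Id}-zA$ and $\nabla z=A\xi$. If $z\ge0$, then
\begin{equation}\label{eq:hessz}
\nabla^2z\le\nabla_\xi A+A-zA^2 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Since $d\rho/dr=R^2/h$, we find
\[
U'=\frac{1-h'}{Rh},\qquad U''=-\frac{h}{R^3}\Big(\frac{h''}{h}+\frac{1-h'^2}{h^2}\Big),
\]
which gives (1). Assertion (2) is the conformal change formula for the shape operator. The three identities in (3) hold because the covariant derivative of $X$ is the identity. For a unit tangent vector $v$, they give $\nabla^2z(v,v)=(\nabla_vA)(\xi,v)+(A-zA^2)(v,v)$. As $\xi=X-z\n$, the Codazzi equation reads
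\[
(\nabla_vA)(\xi,v)=(\nabla_\xi A)(v,v)-z\sec_C(v,\n),
\]
and \eqref{eq:hessz} follows.
\end{proof}

We may multiply $R$ by a positive constant, and we may rescale $\bar g$. Neither operation affects $h'$, our hypotheses or our conclusions. Given a level $\rho=t$, we can therefore \emph{normalize at $t$}, which means that $R=h=1$ there. Writing $f>0$ for the value of $h'$ at this level, we then have
\begin{equation}\label{eq:norm}
t=\tfrac12,\qquad U(t)=1,\qquad \gamma:=U'(t)=1-f .
\end{equation}

We close this section with an elementary inequality.

\begin{lemma}\label{lem:alg}
Let $a,b\in(0,1]$, $0<\eps\le m<1$ and $h_+,h_-,a^*,b^*>0$ satisfy
\begin{enumerate}
\item[(i)] $h_+^2-h_-^2=4\eps$, $a\le h_+$ and $b\ge h_-$;
\item[(ii)] $aa^*>1$ and $bb^*>1$;
\item[(iii)] $h_+^2a^*\ge a\big(2-\frac12(h_+^2+h_-^2)\big)$;
\item[(iv)] $(1-m)(b^2-a^2)\le12m$.
\end{enumerate}
Then
\[
E:=(m+\eps)(a^*-b)+(m-\eps)(b^*-a)>(1-m)(\sqrt a-\sqrt b)^2 .
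\]
\end{lemma}

\begin{proof}
By (ii), both $a^*-b$ and $b^*-a$ are positive, and
\begin{equation}\label{eq:E}
E>(1-ab)\Big(\frac{m+\eps}{a}+\frac{m-\eps}{b}\Big).
\end{equation}
Assume first that $a=x^2b$ with $0<x\le1$. Then $1-ab\ge1-x^2$, so \eqref{eq:E} and (iv) give
\[
E>(1-x^2)\,m\Big(\frac1a+\frac1b\Big)=\frac{m(1-x^4)}{bx^2}\ge(1-m)\,b\,\frac{(1-x^4)^2}{12x^2}.
\]
Moreover,
\[
\frac{1-x^4}{x}=(1-x)\Big(\frac1x+1+x+x^2\Big)\ge(1-x)\Big(\frac1x+2x+\frac34\Big)\ge\frac72(1-x).
\]
Hence $E>(1-m)b(1-x)^2$, as claimed.

Now assume that $b=x^2a$ with $0<x<1$. We must show that $E>(1-m)a(1-x)^2$. By (i), the ratio $w=h_-/h_+$ is at most $x^2$, and $4m\ge4\eps=h_+^2(1-w^2)\ge a^2(1-x^2)$. So \eqref{eq:E} gives
\[
E>(1-x^2)\frac{2m}{a}\ge\frac{(1+x)^2}{2}\,a(1-x)^2 .
\]
This suffices if $x\ge\frac12$ or $m\ge\frac12$. In the remaining case, $x<\frac12$ and $\eps<\frac12$. Then (iii) yields
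\[
E\ge2\eps(a^*-b)\ge a\big(1-w^2-\eps(1+w^2+2x^2)\big)\ge a\Big(1-\eps-\frac32x^4-x^2\Big).
\]
On the other hand, $(1-m)(1-x)^2\le(1-\eps)\big(1-x(2-x)\big)\le1-\eps-\frac34x$. Since $\frac32x^3+x<\frac34$, the lemma follows.
\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}

Let $\Sigma$ be embedded and star-shaped, and suppose that it is not a slice. Put $I=[\min_\Sigma\rho,\max_\Sigma\rho]$. Every loop in $C$ can be deformed into a slice which misses $\Sigma$, so $\Sigma$ separates $C$ into two components. Let $\Omega$ be the one from which $\n$ points out. By star-shapedness, $\n=\partial_R$ at the highest and at the lowest points of $\Sigma$. Hence $\rho\le\max I$ on $\overline\Omega$, and $\rho\ge\min I$ outside $\Omega$.

\begin{definition}[\textbf{Two-point function}]
For $p\in\overline\Omega$ and $q\notin\Omega$ with $\rho(p)>\rho(q)$, and for $t\in I$, we set
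\[
Z(p,q,t)=\frac{\rho(p)-\rho(q)}{d(p,q)\sqrt{T_t(\rho(p))\,T_t(\rho(q))}},\qquad \Lambda=\sup Z .
\]
\end{definition}

Both $\rho(p)$ and $\rho(q)$ lie in $I$. Since $R$ is $1$-Lipschitz and $T_t\ge U$, we have $0<\Lambda<\infty$.

\begin{proposition}\label{prop:alt}
We have $|\xi|\le\Lambda U$ on $\Sigma$. Either equality holds at some point, or $Z$ attains its supremum.
\end{proposition}

\begin{proof}
Take $q\in\Sigma$ with $\xi(q)\ne0$, put $t=\rho(q)$, and let $p$ tend to $q$ along the forward integral curve of $\xi$. Then $Z\to|\xi|/U$, which proves the inequality.

Let $(p_j,q_j,t_j)\to(p,q,t)$ be a maximizing sequence. If $p\ne q$, then $\rho(p)>\rho(q)$ because $\Lambda>0$, and the supremum is attained. If $p=q$, this point lies on $\Sigma$. Along a subsequence, the directions of the segments from $q_j$ to $p_j$ converge to a unit vector $e$. We have $e\cdot\n\le0$, since $p_j\in\overline\Omega$ and $q_j\notin\Omega$. As $z\ge0$, we obtain
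\[
\Lambda=\frac{\xi\cdot e+z\,\n\cdot e}{T_t(\rho(p))}\le\frac{|\xi|}{U}\quad\text{at }p. \qedhere
\]
\end{proof}

We treat the two alternatives in turn.

\begin{proposition}\label{prop:diag}
If $|\xi|=\Lambda U$ at a point $o\in\Sigma$, then \eqref{eq:pair} holds for some $p,q\in\Sigma$.
\end{proposition}

\begin{proof}
Normalize at $t=\rho(o)$, and write $\xi(o)=\Lambda e_1$. Then $z^2=1-\Lambda^2$ at $o$. The function
\[
|\xi|^2-\Lambda^2T_t(\rho)^2=2\rho-z^2-\Lambda^2T_t(\rho)^2
\]
is non-positive on $\Sigma$ and vanishes at $o$. Its gradient vanishes there, so $zAe_1=(1-\Lambda^2\gamma)e_1$. As $\Lambda\le1$ and $\gamma<1$, it follows that, at $o$,
\[
z>0,\qquad Ae_1=\kappa e_1,\qquad z\kappa=1-\Lambda^2\gamma .
\]
For $v\perp e_1$ we have $\nabla_v\rho=\nabla_vz=0$, and the second derivative test gives $\nabla^2z(v,v)\ge\kappa\nabla^2\rho(v,v)$. By Lemma \ref{lem:basic}(3), this implies $\Lambda(\nabla_{e_1}A)(v,v)\ge(\kappa-A)(1-zA)v\cdot v$. Therefore
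\begin{equation}\label{eq:perp}
\big(\nabla_{e_1}A+\Lambda\gamma(A-\kappa)\big)(v,v)\ge\frac z\Lambda\,|(A-\kappa)v|^2\ge0\qquad(v\perp e_1).
\end{equation}

To handle the direction $e_1$, let $\zeta$ be the $g_0$-geodesic of $\Sigma$ with $\zeta(0)=o$ and $\zeta'(0)=e_1$. Along $\zeta$ we have $\rho''=1-zA(\zeta',\zeta')$. Thus
\[
\rho'(0)=\Lambda,\qquad\rho''(0)=\Lambda^2\gamma,\qquad\rho'''(0)=-\Lambda\kappa^2-z(\nabla_{e_1}A)(e_1,e_1).
\]
Put $p=\zeta(\ell)$ and $q=\zeta(-\ell)$ for small $\ell>0$. Then $T_t(\rho(p))\,T_t(\rho(q))=1+O(\ell^3)$. The curve $\zeta$ has curvature $\kappa$ in $C$ at $o$, so the usual expansion of a chord gives $d(p,q)=2\ell-\frac13\kappa^2\ell^3+O(\ell^4)$. Hence
\[
\Lambda\ge Z(p,q,t)=\Lambda-\frac z6(\nabla_{e_1}A)(e_1,e_1)\,\ell^2+O(\ell^3),
\]
and so
\begin{equation}\label{eq:par}
(\nabla_{e_1}A)(e_1,e_1)\ge0 .
\end{equation}

By Lemma \ref{lem:basic}(2), at $o$ we have
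\[
B:=\nabla_{e_1}W=\nabla_{e_1}A+\Lambda\gamma(A-\kappa)-\Lambda zU''\,\mathrm{Id}.
\]
Since $U''<0$, \eqref{eq:perp} and \eqref{eq:par} show that $B$ is positive definite on $e_1^\perp$ and on $\mathbb Re_1$. Let $J$ be the reflection of $T_o\Sigma$ in $e_1^\perp$. Then $B+JBJ$ is positive definite, and $J$ commutes with $W(o)$. Using parallel transport along $\zeta$ in $\Sigma$, we get
\[
W(p)-JW(q)J=\ell\,(B+JBJ)+O(\ell^2)>0
\]
for small $\ell$. The min-max principle gives $\lambda_i(p)>\lambda_i(q)$ for all $i$. Finally, $\rho'(0)>0$, and $\Theta=z/R$ has derivative $\Lambda(\kappa-z)=\Lambda^3f/z>0$ at $o$.
\end{proof}

\begin{proposition}\label{prop:off}
Assume (H5). If $Z(p,q,t)=\Lambda$, then $p$ and $q$ lie on $\Sigma$ and satisfy \eqref{eq:pair}.
\end{proposition}

\begin{proof}
Write $\rho_+=\rho(p)$, $\rho_-=\rho(q)$, $\Delta=\rho_+-\rho_-$ and $d=d(p,q)$. Put $P=T_t(\rho_+)$ and $Q=T_t(\rho_-)$, so that $\Lambda^2=\Delta^2/(d^2PQ)$. Define
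\[
a=\frac{U(\rho_+)}{P},\qquad b=\frac{U(\rho_-)}{Q},\qquad a^*=\frac{T_{\rho_+}(\rho_-)}{Q},\qquad b^*=\frac{T_{\rho_-}(\rho_+)}{P}.
\]
By Lemma \ref{lem:basic}(1), these numbers are positive and $a,b\le1$.

\smallskip
\emph{Step 1. Variation of $t$.} The number $t$ minimizes $\tau\mapsto T_\tau(\rho_+)T_\tau(\rho_-)$ on $I$. The logarithmic derivative of this function is
\[
U''(\tau)\Big(\frac{\rho_+-\tau}{T_\tau(\rho_+)}-\frac{\tau-\rho_-}{T_\tau(\rho_-)}\Big),
\]
which is negative for $\tau\le\rho_-$ and positive for $\tau\ge\rho_+$. So every minimizer lies in $(\rho_-,\rho_+)$. Comparing $t$ with $\tau=\rho_\pm$, and using that $t$ is a critical point, we obtain
\begin{equation}\label{eq:star}
aa^*>1,\qquad bb^*>1,\qquad \delta:=\frac{\rho_+-t}{P}=\frac{t-\rho_-}{Q}>0 .
\end{equation}
Normalize at $t$. From \eqref{eq:norm} and \eqref{eq:star} we get
\begin{equation}\label{eq:PQ}
\frac1P=1-\gamma\delta,\quad\frac1Q=1+\gamma\delta,\quad\frac{2\rho_+}{P}=1+(1+f)\delta,\quad\frac{2\rho_-}{Q}=1-(1+f)\delta .
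\end{equation}
In particular, $\delta<1$. Set
\[
h_+=\frac{R(p)}{P},\qquad h_-=\frac{R(q)}{Q},\qquad \eps=f\delta>0,\qquad m=1-\Lambda^2 .
\]
Then \eqref{eq:PQ} gives
\begin{equation}\label{eq:hpm}
h_\pm^2=(1\pm\eps)^2-\delta^2,\qquad\frac{\rho_++\rho_-}{PQ}=2-\frac{h_+^2+h_-^2}{2}.
\end{equation}

\smallskip
\emph{Step 2. First variation of $p$ and $q$.} Choose a minimizing geodesic from $q$ to $p$, with unit tangent $e$. Identify the tangent spaces along it by parallel transport. Then $X_p=X_q+d\,e$. Since $|X|^2=2\rho$, it follows that
\begin{equation}\label{eq:Xe}
X_p\cdot e=\frac\Delta d+\frac d2,\qquad X_q\cdot e=\frac\Delta d-\frac d2 .
\end{equation}
Move $p$ along a curve in $\overline\Omega$, and $q$ along a curve in $C\setminus\Omega$. Extend this motion to a variation of the geodesic whose variation field interpolates linearly between $\dot q$ and $\dot p$. Let $D$ be the length of the varied curve. Since $C$ has non-negative curvature, the variation formulas give, at the initial time,
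\begin{equation}\label{eq:D}
\dot D=(\dot p-\dot q)\cdot e,\qquad \ddot D\le\frac{|\dot p-\dot q|^2-\dot D^2}{d}+(\ddot p-\ddot q)\cdot e .
\end{equation}
The length $D$ is at least the distance between the endpoints. So, with $t$ fixed, the smooth function
\[
\Xi=\log\Delta-\tfrac12\log P-\tfrac12\log Q-\log D
\]
is maximal at the initial time. Using $\gamma=(P-Q)/\Delta$, we compute
\[
\dot\Xi=\frac{n_+\cdot\dot p}{P}-\frac{n_-\cdot\dot q}{Q},
\]
where
\[
n_+=cX_p-\frac Pd\,e,\qquad n_-=cX_q-\frac Qd\,e,\qquad c=\frac{P+Q}{2\Delta}.
\]
The difference $n_+-n_-$ is parallel to $e$, and $(n_++n_-)\cdot e=0$ by \eqref{eq:Xe}. Thus $n_-=Jn_+$, where $J$ is now the reflection in $e^\perp$. Put $\mu=|n_\pm|$ and
\begin{equation}\label{eq:y}
y_+=X_p\cdot n_+=2c\rho_+-\frac{P\Delta}{d^2}-\frac P2,\qquad
y_-=X_q\cdot n_-=2c\rho_--\frac{Q\Delta}{d^2}+\frac Q2 .
\end{equation}
By \eqref{eq:hpm},
\begin{equation}\label{eq:m}
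\begin{split}
\frac{\Delta\,y_+}{P^2Q}&=\frac{h_+^2}{2}+\frac{\rho_++\rho_-}{2PQ}-\Lambda^2=m+\eps,\\
\frac{\Delta\,y_-}{PQ^2}&=\frac{h_-^2}{2}+\frac{\rho_++\rho_-}{2PQ}-\Lambda^2=m-\eps .
\end{split}
\end{equation}
As $\eps>0$, these numbers are not both zero, so $\mu>0$. Since $\dot\Xi\le0$ for all admissible motions, we conclude that $p,q\in\Sigma$, $n_+=\mu\n(p)$ and $n_-=\mu\n(q)$. Star-shapedness at $q$ now gives $0<\eps\le m<1$.

Next,
\[
\frac{\mu^2}{P}+\frac{\mu^2}{Q}=c\Big(\frac{y_+}{P}+\frac{y_-}{Q}\Big)-\frac{(n_++n_-)\cdot e}{d}=\frac{2cmPQ}{\Delta},
\]
so $\mu=\sqrt m\,PQ/\Delta$. Since $z(p)=y_+/\mu$ and $z(q)=y_-/\mu$, we find
\begin{equation}\label{eq:L}
\frac{|\xi(p)|^2}{P^2}=h_+^2-\frac{(m+\eps)^2}{m}=h_-^2-\frac{(m-\eps)^2}{m}=\frac{|\xi(q)|^2}{Q^2}.
\end{equation}
That is, $h_+^2(1-\Theta(p)^2)=h_-^2(1-\Theta(q)^2)$. As $h_+>h_-$, we get $\Theta(p)\ge\Theta(q)$.

\smallskip
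\emph{Step 3. Second variation.} Let $v\in T_p\Sigma$ be a unit vector. Then $v^*=Jv$ is a unit vector in $T_q\Sigma$. Move $p$ and $q$ along $g_0$-geodesics of $\Sigma$ with $\dot p=\alpha v$ and $\dot q=\beta v^*$. Thus
\[
\ddot p=-\alpha^2A_p(v,v)\,\n(p),\qquad \ddot q=-\beta^2A_q(v^*,v^*)\,\n(q).
\]
Put $\chi=v\cdot e$. From $v\cdot n_+=v^*\cdot n_-=0$ we get $\dot\rho_+=\alpha P\chi/(cd)$ and $\dot\rho_-=-\beta Q\chi/(cd)$. Hence
\[
\frac{\dot\Delta}{\Delta}=\frac{2\chi(\alpha P+\beta Q)}{d(P+Q)},\qquad
\frac{\dot P}{P}=\frac{2\chi\alpha(P-Q)}{d(P+Q)},\qquad
\frac{\dot Q}{Q}=-\frac{2\chi\beta(P-Q)}{d(P+Q)} .
\]
Also $\dot D=(\alpha+\beta)\chi$ and $|\dot p-\dot q|^2-\dot D^2=(\alpha-\beta)^2(1-\chi^2)$. Finally, $\ddot\rho_+=\alpha^2+X_p\cdot\ddot p$ and $\ddot\rho_-=\beta^2+X_q\cdot\ddot q$. With \eqref{eq:D}, these identities give
\begin{align*}
0\ge\ddot\Xi&=\frac cP\ddot\rho_+-\frac cQ\ddot\rho_--\frac{\dot\Delta^2}{\Delta^2}+\frac{\dot P^2}{2P^2}+\frac{\dot Q^2}{2Q^2}-\frac{\ddot D}{d}+\frac{\dot D^2}{d^2}\\
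&\ge\frac{\alpha^2}{P}\big(c-\mu A_p(v,v)\big)-\frac{\beta^2}{Q}\big(c-\mu A_q(v^*,v^*)\big)-\frac{(\alpha-\beta)^2}{d^2}+\frac{4\chi^2(\alpha Q-\beta P)^2}{d^2(P+Q)^2}.
\end{align*}
We discard the last term, and choose $\alpha=P\sqrt a$ and $\beta=Q\sqrt b$. Then $\alpha^2/P=U(\rho_+)$ and $\beta^2/Q=U(\rho_-)$. By Lemma \ref{lem:basic}(2),
\[
\mu\big(W_pv\cdot v-W_qv^*\cdot v^*\big)\ge c(Pa-Qb)-U'(\rho_+)y_++U'(\rho_-)y_--\frac{(P\sqrt a-Q\sqrt b)^2}{d^2}.
\]
From \eqref{eq:y} we have $c=\frac{y_+-y_-}{\Delta}+\frac{P-Q}{d^2}$. After this substitution, the right hand side becomes
\[
\frac{y_+Q(a^*-b)}{\Delta}+\frac{y_-P(b^*-a)}{\Delta}-\frac{PQ}{d^2}(\sqrt a-\sqrt b)^2 .
\]
Using \eqref{eq:m}, and with $E$ as in Lemma \ref{lem:alg}, we arrive at
\begin{equation}\label{eq:key}
\mu\big(W_pv\cdot v-W_qv^*\cdot v^*\big)\ge\frac{P^2Q^2}{\Delta^2}\Big(E-(1-m)(\sqrt a-\sqrt b)^2\Big).
\end{equation}

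\smallskip
\emph{Step 4. The hypotheses of Lemma \ref{lem:alg}.} By (H2), $a=h_+/h(r(p))\le h_+$ and $b=h_-/h(r(q))\ge h_-$. Together with \eqref{eq:hpm}, this gives (i). Condition (ii) is contained in \eqref{eq:star}. Lemma \ref{lem:basic}(1) gives
\[
T_{\rho_+}(\rho_-)=U(\rho_+)-U'(\rho_+)\Delta\ge U(\rho_+)\frac{\rho_++\rho_-}{2\rho_+},
\]
which is (iii) by \eqref{eq:hpm}. For (iv), we claim that
\begin{equation}\label{eq:claim}
b^2\le h_+^2+8\eps .
\end{equation}
This is clear if $h_+\ge1$. If $f\ge\frac1{10}$, it holds because $h_+^2+8\eps\ge1+10f\delta-\delta^2\ge1$. So let $h_+<1$ and $f<\frac1{10}$.

Put $s=\log R$ and $\sigma=s(p)>0$. At the level $s$ we have $T_t=e^s(\cosh s-f\sinh s)$. In particular,
\[
h_+=\frac{1}{\cosh\sigma-f\sinh\sigma},\qquad\delta=h_+\sinh\sigma .
\]
By \eqref{eq:PQ}, $R(p)^2R(q)^2=\frac{1-(1+f)^2\delta^2}{1-(1-f)^2\delta^2}<1$, so $s(q)<-\sigma$. Condition (H5) gives $\frac{d}{ds}\log h=h'\le2f$ on $[-\sigma,0]$. Hence $h\ge e^{-2f\sigma}$ at $s=-\sigma$.

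The function $U'T_t-\gamma U$ vanishes at $t$ and has derivative $U''T_t<0$. So $U/T_t$ is increasing for $\rho\le t$, and $b$ is at most the value of $U/T_t$ at $s=-\sigma$. Thus
\[
b\le\frac{e^{2f\sigma}}{\cosh\sigma+f\sinh\sigma}\le h_+e^{2f\sigma}.
\]
Since $4f<1$, we have $e^{4f\sigma}\le1+4f(e^\sigma-1)\le1+8f\sinh\sigma$. Therefore $b^2\le h_+^2+8f\delta h_+$, which proves \eqref{eq:claim}.

Proposition \ref{prop:alt} gives $|\xi(p)|\le\Lambda aP$. By \eqref{eq:L} and $\eps\le m$, this implies $\Lambda^2a^2\ge h_+^2-4m$. Hence
\[
(1-m)(b^2-a^2)\le b^2-\Lambda^2a^2\le8\eps+4m\le12m,
\]
which is (iv).

By Lemma \ref{lem:alg}, the right hand side of \eqref{eq:key} is positive. So $W_p>JW_qJ$ on $T_p\Sigma$, and the min-max principle gives $\lambda_i(p)>\lambda_i(q)$ for all $i$.
\end{proof}

\begin{theorem}[$=$ \textbf{Theorems \ref{thm:1} and \ref{thm:2}}]
Assume (H2), (H4) and (H5). Let $\Sigma$ be embedded with $\langle X,\nu\rangle\ge0$ or immersed with $\langle X,\nu\rangle>0$. If $\Sigma$ is not a slice, then it contains points $p,q$ satisfying \eqref{eq:pair}, and no monotone elliptic function vanishes identically along it.
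\end{theorem}

\begin{proof}
In the immersed case, the projection $\pi:\Sigma\to N$ is a local diffeomorphism, hence a finite covering. After we replace $N$ by $(\Sigma,\pi^*g_N)$, the hypersurface is a graph. So we may assume that it is embedded.

If $K>0$, we rescale to $K=1$ and obtain $p,q$ from Propositions \ref{prop:alt}, \ref{prop:diag} and \ref{prop:off}. If $K\le0$, the classical comparison with slices suffices. Indeed, (H4) gives $(h'/h)'>0$. Let $p$ and $q$ be a highest and a lowest point of $\Sigma$. Then $\Theta=1$ at both, and
\[
\lambda_i(p)\ge\frac{h'}{h}(r(p))>\frac{h'}{h}(r(q))\ge\lambda_i(q).
\]
In either case, \eqref{eq:pair} shows that a monotone elliptic function is larger at $p$ than at $q$.
\end{proof}

\begin{remark}\label{rmk:slope}
If $\Theta\ge1/\sqrt2$ on $\Sigma$, then our theorems hold without (H5). That condition was used only to obtain (iv), which is trivial when $m\ge\frac1{12}$. In the present case, $\Sigma$ is the graph of a $1$-Lipschitz function $s=\log R$ on $N$. So $\tau=s(p)-s(q)$ is at most the distance $\vartheta\le\pi$ between the projections of $p$ and $q$. By \eqref{eq:hpm} and the law of cosines in $C$,
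\[
\Lambda^2=\Big(1-\frac{(h_+-h_-)^2}{4}\Big)\frac{\sinh^2\frac\tau2}{\sinh^2\frac\tau2+\sin^2\frac\vartheta2}\le\tanh^2\frac\pi2<\frac{11}{12}.
\]
Here we used that $\sinh x/\sin x$ increases on $(0,\frac\pi2]$.
\end{remark}

\begin{remark}\label{rmk:H4}
Let $N$ be the unit sphere, so that $C=\mathbb R^n$, and assume (H2). Translate the slice $\{R=R_0\}$ by a small vector $x_0\ne0$. On the resulting star-shaped sphere, $z=(2\rho+R_0^2-|x_0|^2)/(2R_0)$. By the formula in Lemma \ref{lem:basic}(2), it is umbilical in $M$, with principal curvature
\[
\lambda=\frac{U}{R_0}-zU'>0,\qquad\frac{d\lambda}{d\rho}=-zU''.
\]
If the expression in (H4) is negative on the slice, then $U''>0$ nearby, and the sphere satisfies $H_k=\eta(r)$ with $\eta$ decreasing. So the sign in (H4) cannot be reversed at any radius. If (H4) holds, the sphere satisfies $H_k=\eta(r)$ with $\eta$ increasing. So the monotonicity of $F$ in $r$ cannot be dropped.
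\end{remark}

\begin{remark}\label{rmk:star}
Theorem \ref{thm:1} fails without star-shapedness. In the Schwarzschild manifold, let $\Sigma$ be a geodesic sphere of small radius $\ell$, centered at a point with $r=r_0$. It is rotationally symmetric. Its meridians are geodesic circles in totally geodesic surfaces of Gauss curvature $\mathcal K(r)=-h''/h$, and $\mathcal K'>0$. By (H4), $\mathcal K$ is the least sectional curvature at each point. So, by Riccati comparison, the curvature of the meridian is $\lambda_{n-1}$. If $y\in[-1,1]$ is the cosine of the polar angle, the Riccati equation gives
\[
\lambda_{n-1}=\frac1\ell-\frac{\mathcal K(r_0)}{3}\ell-\frac{\mathcal K'(r_0)}{4}\ell^2y+O(\ell^3),\qquad r=r_0+\ell y+O(\ell^2).
\]
The remainders are smooth even functions of the angle, so these expansions can be differentiated in $y$. Hence $\lambda_{n-1}$ and $H_1$ are smooth functions of $r$ on $\Sigma$, with $d\lambda_{n-1}/dr<0$. For small $\epsilon>0$, the embedded convex sphere $\Sigma$ therefore solves the uniformly elliptic equation $\lambda_{n-1}+\epsilon H_1=\eta(r)$ with $\eta$ decreasing.
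\end{remark}

\section{Proof of Theorem \ref{thm:3}}

Let $\Gamma_k$ be the component of $\{H_k>0\}\subset\mathbb R^{n-1}$ which contains the positive cone. We recall that $\Gamma_k$ is convex, and that $H_j>0$ on $\Gamma_k$ for $j\le k$ \cite{Gar}. Moreover, for $1\le j\le k$, all partial derivatives of $H_j/H_{j-1}$ are positive on $\Gamma_k$. This is a standard consequence of Newton's inequalities; see the computation in \cite[Lemma 1]{KLP}.

\begin{proof}[Proof of Theorem \ref{thm:3}]
In case (2), the equation forces $\langle X,\nu\rangle>0$. So Theorem \ref{thm:2} applies in both cases. If $\Sigma$ is not a slice, we obtain points $p,q$ satisfying \eqref{eq:pair}. By (H2), the support function $\langle X,\nu\rangle=h\Theta$ is at least as large at $p$ as at $q$. In case (2), this contradicts $\Phi(\lambda(p))>\Phi(\lambda(q))$.

In case (1), all principal curvatures are positive at a highest point of $\Sigma$. Since $\Sigma$ is connected and $H_k>0$, we have $\lambda\in\Gamma_k$ everywhere. Each quotient $H_j/H_{j-1}$ with $j\le k$ increases strictly along the segment from $\lambda(q)$ to $\lambda(p)$. Hence $G$ is larger at $p$ than at $q$, a contradiction.
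\end{proof}

\begin{remark}
For $i<j$, the ratio $H_j/H_i$ is a product of consecutive quotients. So the first equation in \eqref{eq:KLP} has the form required in Theorem \ref{thm:3}(1). The second has this form after division by $H_{l-1}$. The equation $H_k=aH_1+b$, with $k\ge2$ and $b>0$, has it after division by $H_1$.
\end{remark}

\end{document}
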